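\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\STAB}{STAB}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{observations}{Observations}

\title[Realization Spaces of Order Polytopes]{Realization Spaces and Projective Uniqueness of Order Polytopes}
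\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the realization space of every order polytope, taken modulo projective transformations, is an open ball, and we give a combinatorial formula for its dimension. An order polytope is projectively unique if and only if it is graphic, and this happens exactly when, for each element of the poset, the elements incomparable to it form a connected or empty subposet. This proves one conjecture of Bogart, Gouveia and Torres and disproves the other.

We also show that slack ideals of order polytopes are prime, determine which of them are toric, and extend the description of the realization space to stable set polytopes of perfect graphs.
\end{abstract}
\maketitle

\section{Introduction}

A polytope is projectively unique if its face lattice determines it up to a projective transformation. Such polytopes are hard to recognize. McMullen \cite{Mc76} found operations that build new ones from old, but there are infinitely many of them in dimension $69$ \cite{AZ15}, and every polytope with algebraic coordinates occurs as a face of one \cite{AP16}.

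Slack ideals \cite{GPRT17,GMTW19} turn the problem into algebra. Gouveia, Macchia, Thomas and Wiebe \cite{GMTW20} call a slack ideal \emph{graphic} if it equals the toric ideal of the vertex-facet non-incidence graph, and they show that this forces projective uniqueness. Bogart, Gouveia and Torres \cite{BGT20} proved that McMullen's operations preserve graphicality. From this they deduced that the order polytope of a \emph{ranked} poset with no $3$-antichain is graphic \cite[Theorem 5.4]{BGT20}. They conjectured that the rank hypothesis is unnecessary \cite[Conjecture 5.6]{BGT20}, and that a $3$-antichain always prevents projective uniqueness \cite[Conjecture 5.8]{BGT20}. In another direction, Adiprasito, Kalmanovich and Nevo \cite{AKN19} showed that products of simplices have contractible realization spaces. These are the order polytopes of disjoint unions of chains.

Here we treat all finite posets. For an element $x$ of a poset $\Ps$, let $c(x)$ be the number of connected components of the subposet of elements incomparable to $x$, and put
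\[\delta(\Ps):=\sum_{x\in\Ps}\max\{c(x)-1,0\}.\]
Our main result, Theorem \ref{thm:main}, says that the realizations of the order polytope modulo projective transformations form a space homeomorphic to $\RR^{\delta(\Ps)}$, and that the polytope is graphic as soon as $\delta(\Ps)=0$. The first conjecture follows. The second fails for a poset with six elements, and in fact for almost all posets. The joint consequence of the two conjectures, that every projectively unique order polytope is graphic, is nevertheless true.

The proof does not use McMullen's operations. We show that the columns of a slack matrix along one linear extension have a normal form with $\delta(\Ps)$ parameters, and that these parameters satisfy no equations. The method also applies to stable set polytopes. There it produces a binomial slack ideal that is not a pure difference binomial ideal, whose existence was left open in \cite[Section 3]{GMTW20}.

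\textbf{Organization.} Section 2 recalls slack ideals and order polytopes. Section 3 states and proves the main theorem, and Section 4 deals with stable set polytopes. In Section 5 we return to the two conjectures and pose a question.

\textbf{Notation.} We write $[d]=\{1,\dots,d\}$, with $d\geq1$, and $\RR_{++}$ for the positive reals. The letter $R$ denotes a nonzero commutative $\CC$-algebra, with unit group $R^\times$. For a node $x$ of a graph $G$, we let $G_x$ be the graph obtained by deleting $x$ and its neighbors, and $c(x)$ the number of components of $G_x$. The formula above then defines $\delta(G)$, and $\delta(\Ps)$ is its value on the comparability graph of $\Ps$.

\section{Background}

\subsection{Slack Ideals and Realization Spaces}
Let $P$ be a $d$-polytope. A \emph{slack matrix} of $P$ has a row for each facet $F$ and a column for each vertex $v$, and records the value at $v$ of a nonnegative affine function defining $F$. Replacing each nonzero entry by a variable $x_{F,v}$ gives the \emph{symbolic slack matrix} $S_P(\x)$. We call $P$ \emph{$2$-level} if $S_P(\mathbf1)$ is a slack matrix of $P$, and \emph{morally $2$-level} if $S_P(\mathbf1)$ has rank $d+1$.

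\begin{definition}[\cite{GPRT17,GMTW20}]
The \emph{slack ideal} $I_P\subseteq\CC[\x]$ is the saturation of the ideal of $(d+2)$-minors of $S_P(\x)$ by the product of all variables. The ideal $T_P$ is the kernel of the monomial map $x_{F,v}\mapsto r_Fc_v$. The polytope $P$ is \emph{graphic} if $I_P=T_P$.
\end{definition}

An ideal is \emph{toric} if it is the kernel of a map sending each variable to a Laurent monomial. Toric ideals are generated by \emph{pure difference binomials}, that is, by differences of monomials.

A \emph{generalized slack matrix} is a nonnegative matrix of rank $d+1$ with the support of $S_P(\x)$. Let $\Real(P)$ be the space of these matrices modulo positive row and column scalings, with the quotient topology.

\begin{theorem}[\cite{GMTW19,GMTW20}]\label{thm:known}
The points of $\Real(P)$ correspond bijectively to the projective equivalence classes of labeled realizations of $P$. If $P$ is graphic, then $\Real(P)$ is a point, so $P$ is projectively unique.
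\end{theorem}

A polytope has finitely many relabelings. So if $\Real(P)$ is infinite, then $P$ is not projectively unique, whether or not labels are taken into account.

\subsection{Order Polytopes}\label{sec:order}
Let $\Ps=([d],\preceq)$ be a poset with comparability graph $G$, labeled so that $i\prec j$ implies $i<j$. Adjoin a minimum $0$ and a maximum $d+1$ to obtain $\hat\Ps$. With $t_0=0$ and $t_{d+1}=1$, the \emph{order polytope} is
\[\Ord(\Ps)=\{\mathbf t\in\RR^d: t_p\leq t_q \text{ whenever } p\preceq q \text{ in }\hat\Ps\}.\]
By a \emph{cover} we mean a cover relation $e=(p,q)$ of $\hat\Ps$, with lower end $p$ and upper end $q$. By an \emph{ideal} we mean a down-set $J$ of $\hat\Ps$ that contains $0$ but not $d+1$. Its \emph{cut} $\partial J$ is the set of covers $(p,q)$ with $p\in J$ and $q\notin J$. We write $J+x$ for $J\cup\{x\}$ when $x\notin J$.

\begin{theorem}[\cite{S86}]
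The polytope $\Ord(\Ps)$ has dimension $d$. Its facets are given by $t_p=t_q$ for the covers $(p,q)$. Its vertices are the points equal to $0$ on an ideal $J$ and to $1$ elsewhere.
\end{theorem}

We identify facets with covers and vertices with ideals. The slack of $J$ at $e$ is $1$ if $e\in\partial J$ and $0$ otherwise, so $\Ord(\Ps)$ is $2$-level.

A cover \emph{meets} a component $C$ of $G_x$ if one of its ends lies in $C$. In that case it meets no other component of $G_x$, and $x$ is not one of its ends.

\begin{observations}
Let $J$ and $J+x$ be ideals.
\begin{enumerate}
\item[(O1)] Every cover $(p,q)\in\partial J\cap\partial(J+x)$ meets a component of $G_x$. Otherwise both ends would be comparable to $x$, forcing $p\prec x\prec q$.
\item[(O2)] Every component $C$ of $G_x$ is met by such a cover. Indeed, a maximal chain of $\hat\Ps$ through an element of $C$ avoids $x$. Its cover in $\partial J$ therefore also lies in $\partial(J+x)$, and the component that this cover meets must be $C$.
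\item[(O3)] Let $D$ be a nonempty connected set disjoint from $J+x$, such that $J\cup D$ is an ideal. Then $J$, $J+x$, $J\cup D$ and $(J\cup D)+x$ are the vertices of a quadrilateral face. It is cut out by $t_i=0$ on $J$, by $t_i=1$ outside $(J\cup D)+x$, and by $t_i=t_j$ for comparable $i,j\in D$.
\end{enumerate}
\end{observations}

\section{Realization Spaces and Slack Ideals of Order Polytopes}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $\Ps$ be a finite poset with comparability graph $G$, and let $P=\Ord(\Ps)$. Then:
\begin{enumerate}
\item $\Real(P)$ is homeomorphic to $\RR^{\delta(\Ps)}$;
\item $P$ is graphic $\iff$ $P$ is projectively unique $\iff$ $\delta(\Ps)=0$;
\item $I_P$ is prime, and it is toric if and only if there are no incomparable elements $x,y$ for which $G_x$ and $G_y$ have a common component.
\end{enumerate}
\end{theorem}

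The configuration excluded in (3) is known in geometric group theory as a separating intersection of links \cite{GPR12}.

\subsection{Auxiliary results}
In this subsection $P$ is any $d$-polytope. To control the ideal $I_P$, and not only its variety, we allow slack matrices to have entries in a ring.

\begin{definition}
An \emph{$R$-slack matrix} of $P$ is a matrix obtained by substituting units of $R$ for the variables of $S_P(\x)$, such that all $(d+2)$-minors vanish. A \emph{scaling} multiplies rows and columns by units.
\end{definition}

\begin{lemma}\label{lem:universal}
Let $B$ be a $\CC$-algebra and $U$ a $B$-slack matrix of $P$. Suppose that, for every $R$, every $R$-slack matrix is a scaling of the image of $U$ under some $\CC$-algebra homomorphism $B\to R$. Then $I_P$ is the kernel of
\[\phi:\CC[\x]\to B[\mathbf r^{\pm1},\mathbf c^{\pm1}],\qquad x_{F,v}\mapsto r_Fc_v\,U(F,v).\]
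\end{lemma}
\begin{proof}
The map $\phi$ kills the $(d+2)$-minors and sends the variables to units, so $I_P\subseteq\ker\phi$. Let $R$ be the quotient of $\CC[\x^{\pm1}]$ by these minors. The natural map $\CC[\x]\to R$ has kernel $I_P$. The hypothesis, applied to the $R$-slack matrix $S_P(\x)$, says that this map factors through $\phi$.
\end{proof}

The next lemma rests on the flag argument of \cite{GMTW19}.

\begin{lemma}\label{lem:span}
Let $S$ be an $R$-slack matrix of $P$.
\begin{enumerate}
\item If a $(d+1)$-minor of $S$ is a unit, then the columns of $S$ involved in it span all columns, and likewise for rows.
\item The column of any vertex of a quadrilateral face is a linear combination of the columns of the other three.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The entries of the Schur complement of the invertible submatrix are unit multiples of $(d+2)$-minors, so they vanish.

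(2) Choose a flag of faces $\emptyset=g_{-1}\subset g_0\subset\dots\subset g_d=P$ and vertices $v_k\in g_k\setminus g_{k-1}$, such that $g_2$ is the quadrilateral and $v_0,v_1,v_2$ are the other three vertices. Choose facets $F_k$ with $F_k\cap g_k=g_{k-1}$. The submatrix on these facets and vertices is triangular with units on the diagonal. By (1), the column of the fourth vertex is a combination of the columns $v_0,\dots,v_d$. The rows $F_d,\dots,F_3$ show in turn that the coefficients of $v_d,\dots,v_3$ are zero.
\end{proof}

We now isolate the structure that order polytopes and stable set polytopes will turn out to share. Let $\Lambda=\mathbb Z[\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}]$.

\begin{definition}
Choose $d+1$ columns of $S_P(\x)$, called \emph{base columns}, and replace their variables by monomials in $\lambda$ to obtain a matrix $A(\lambda)$. We call $A(\lambda)$ a \emph{chart with $n$ parameters} if the following hold.
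\begin{enumerate}
\item[(C1)] The base columns of $S_P(\x)$ have a maximal minor that is a monomial up to sign. The base columns of every $R$-slack matrix can be scaled to $A(\lambda)$ for some $\lambda\in(R^\times)^n$.
\item[(C2)] Each $\lambda_i$ is a cross ratio $\dfrac{A(F,v)A(F',v')}{A(F,v')A(F',v)}$.
\item[(C3)] Each vertex $v$ lies on a set $\B_v$ of $d$ facets whose rows in $A(\lambda)$ span, over $\Lambda$, the rows of all facets through $v$.
\item[(C4)] If $v\notin F$, then the rows $\B_v\cup\{F\}$ of $S_P(\x)$ have a maximal minor that is a monomial up to sign.
\end{enumerate}
A \emph{witness} for $v$ is a nonnegative real vector, indexed by the facets, that vanishes exactly at the facets through $v$. We let $\Omega$ be the set of $\lambda\in\RR^n_{++}$ for which the column space of $A(\lambda)$ contains a witness for every vertex.
\end{definition}

Cross ratios are invariant under scaling, so the parameters $\lambda$ of an $R$-slack matrix are well defined.

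\begin{proposition}\label{prop:chart}
Suppose that $P$ has a chart. Then two $R$-slack matrices with the same parameters differ by a scaling, the ideal $I_P$ is prime, and $\Omega$ is an open set homeomorphic to $\Real(P)$.
\end{proposition}
\begin{proof}
Let $\mathbf y_v\in\Lambda^{d+1}$ be the vector of signed maximal minors of the rows $\B_v$ of $A(\lambda)$, and let $U(\lambda)$ be the matrix with columns $A(\lambda)\mathbf y_v$. Its entry at $(F,v)$ is the determinant formed by the rows $\B_v$ and the row $F$. By (C3), this entry vanishes if $v\in F$. Let $\Delta\in\Lambda$ be the product of the entries with $v\notin F$.

Let $S$ be an $R$-slack matrix, scaled to have base columns $A(\lambda)$. By (C1) and Lemma \ref{lem:span}, $S=A(\lambda)Y$ for some matrix $Y$. By (C4), the rows $\B_v\cup\{F\}$ of $A(\lambda)$ then form an invertible matrix over $R$ whenever $v\notin F$. Hence $\Delta(\lambda)$ is a unit, and the kernel of the rows $\B_v$ is generated by $\mathbf y_v$. Column $v$ of $Y$ lies in this kernel, so $S$ is a column scaling of $U(\lambda)$. This proves the first claim.

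Since $P$ has a slack matrix, $\Delta\neq0$. The columns of $U$ lie in the span of $d+1$ vectors, so $U$ is a $B$-slack matrix for the domain $B=\CC[\lambda^{\pm1},\Delta^{-1}]$. By Lemma \ref{lem:universal}, $I_P$ is prime.

A generalized slack matrix has positive parameters by (C2). Taking absolute values of the scaling factors, we can bring its base columns to $A(\lambda)$ by a positive scaling, so $\lambda\in\Omega$. Conversely, if $\lambda\in\Omega$, then $A(\lambda)$ and witnesses for the remaining vertices form a generalized slack matrix, which must be a column scaling of $U(\lambda)$. Thus a positive $\lambda$ lies in $\Omega$ exactly when each column of $U(\lambda)$ is a witness up to sign, and this is an open condition. The parameter map $\Real(P)\to\Omega$ is continuous by (C2). Its inverse takes $\lambda$ to the class of the entrywise absolute value of $U(\lambda)$, and is continuous too.
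\end{proof}

Finally, we need a fibered form of the classical fact that open star-shaped sets are balls.

\begin{lemma}\label{lem:fibers}
Let $Y\subseteq\RR^k\times\RR^l$ be open, and suppose that its fiber over each point of $\RR^k$ is convex and contains $0$. Then $Y$ is homeomorphic to $\RR^{k+l}$.
\end{lemma}
\begin{proof}
Let $h$ be the minimum of $1$ and the distance to the complement of $Y$. The map
\[\Phi(b,\nu)=\Big(b,\ \nu\int_0^1\frac{dt}{h(b,t\nu)}\Big)\]
is continuous on $Y$. For a unit vector $\theta$, the points $(b,s\theta)$ with $s\geq0$ lie in $Y$ exactly for $s<s_0$, where $0<s_0\leq\infty$. The map sends $(b,s\theta)$ to $(b,\theta\int_0^s d\tau/h(b,\tau\theta))$. This integral increases strictly from $0$ to $\infty$, because $h(b,\tau\theta)\leq\min\{1,s_0-\tau\}$. So $\Phi$ is a continuous bijection onto $\RR^{k+l}$, and it is a homeomorphism by invariance of domain.
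\end{proof}

\subsection{A chart for the order polytope}
For the rest of this section $P=\Ord(\Ps)$, with the conventions of Section \ref{sec:order}. The next lemma explains the role of the components of $G_x$. Passing a ratio along overlapping faces, as its proof does, is a familiar technique for Minkowski indecomposability; see \cite{HPS26} for that problem for $0/1$-polytopes.

\begin{lemma}[Ratio Lemma]\label{lem:ratio}
Let $S$ be an $R$-slack matrix of $P$, let $J$ and $J+x$ be ideals, and let $C$ be a component of $G_x$. Then $S(e,J+x)/S(e,J)$ takes the same value for all $e\in\partial J$ that meet $C$.
\end{lemma}
\begin{proof}
Call the connected components of $C\cap J$ and of $C\setminus J$ \emph{pieces}. Let $D$ be a piece and let $J'$ be the symmetric difference of $J$ and $D$. We claim that $J'$ is an ideal.

Suppose that $D\subseteq C\setminus J$, and let $z\notin J$ lie below an element of $D$. We cannot have $z\succeq x$, since $D\subseteq G_x$, nor $z\prec x$, since $z\notin J$. So $z\in C\setminus J$, and hence $z\in D$. Similarly, if $D\subseteq C\cap J$, then any $z\in J$ above an element of $D$ is incomparable to $x$ and lies in $D$. This proves the claim. The elements below $x$ remain in $J'$, so $J'+x$ is also an ideal.

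By (O3) and Lemma \ref{lem:span}, column $J+x$ is a combination of the columns $J$, $J'$ and $J'+x$. The last two vanish at every $e\in\partial J$ with an end in $D$. So the ratio is constant on these covers.

Now let $z\prec z'$ be elements of $C$ in different pieces, so that $z\in J$ and $z'\notin J$. A saturated chain from $z$ to $z'$ stays in $C$. It contains a cover of $\partial J$ with one end in each of the two pieces, so these pieces give the same ratio. Since $C$ is connected, the lemma follows.
\end{proof}

For each $x\in[d]$ with $G_x$ nonempty, distinguish one component $C$ of $G_x$ and set $\lambda_{x,C}=1$. For every other component $C$, let $\lambda_{x,C}$ be a variable. There are $\delta(\Ps)$ variables in all. Write $\lambda_x(z)=\lambda_{x,C}$ for $z\in C$. For a cover $e$, write $\lambda_x(e)=\lambda_{x,C}$ if $e$ meets $C$, and $\lambda_x(e)=1$ if $e$ meets no component of $G_x$. Define a matrix $M=M(\lambda)$ by
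\[M(e,J)=\begin{cases}\prod_{x\in J\setminus\{0\}}\lambda_x(e)&\text{if }e\in\partial J,\\ 0&\text{otherwise.}\end{cases}\]
Let $A(\lambda)$ consist of the columns $J_k:=\{0,\dots,k\}$ of $M$, for $0\leq k\leq d$. The row $a_e$ of $A(\lambda)$ at $e=(p,q)$ is supported on the positions $p,\dots,q-1$, and
\begin{equation}\label{eq:row}
a_e(m)=\lambda_m(e)\,a_e(m-1)\qquad\text{for }p<m<q.
\end{equation}
For each $q\geq1$ fix a cover $e_q$ with upper end $q$, and for each $p\leq d$ fix a cover $f_p$ with lower end $p$. Put
\[\B_J=\{e_q:q\in J\cap[d]\}\cup\{f_p:p\in[d]\setminus J\}.\]
This is a set of $d$ facets through the vertex $J$.

\begin{proposition}\label{prop:orderchart}
The matrix $A(\lambda)$ is a chart for $\Ord(\Ps)$.
\end{proposition}
\begin{proof}
(C1) The rows $e_1,\dots,e_{d+1}$ of the base columns form a triangular matrix with nonzero diagonal. Given an $R$-slack matrix, apply the Ratio Lemma to $J_{m-1}$ and $J_m$ for $m=1,\dots,d$ in turn. Scale column $J_m$ so that the ratio of the distinguished component of $G_m$, if there is one, equals $1$, and call the other ratios $\lambda_{m,C}$. By (O1), each row of the base columns now satisfies \eqref{eq:row}, so it is a unit multiple of $a_e$.

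(C2) Use the columns $J_{x-1}$ and $J_x$, and two covers given by (O2), one meeting $C$ and one meeting the distinguished component of $G_x$. The cross ratio is $\lambda_{x,C}$.

(C3) A facet through $J$ is a cover with both ends in $J$ or both ends outside $J$. Let $q\in J\cap[d]$, and let $L\subseteq\Lambda^{d+1}$ be the module of vectors $a$ with
\[a(k)=0\ \text{ for }k\geq q,\qquad a(m)=\lambda_m(q)\,a(m-1)\ \text{ for all $m<q$ incomparable to $q$}.\]
We claim that $a_e\in L$ for every cover $e=(p,r)$ with $r\preceq q$. The first condition is clear. Let $m<q$ be incomparable to $q$, so that $m\neq p,r$. If $m<p$ or $m>r$, then $a_e(m)=a_e(m-1)=0$. If $p<m<r$, then an end of $e$ lies in $G_m$ by (O1). This end is $\preceq q$, so it lies in the same component of $G_m$ as $q$. Hence $\lambda_m(e)=\lambda_m(q)$, and \eqref{eq:row} proves the claim.

A vector of $L$ is determined by its entries in the positions $r-1$ with $0\neq r\preceq q$, since each other entry in a position below $q$ is a fixed unit multiple of the next entry. On these positions, the rows $a_{e_r}$ with $0\neq r\preceq q$ form a triangular matrix with units on the diagonal. So they generate $L$. All these $e_r$ belong to $\B_J$, which settles the covers with upper end $q$.

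For $p\in[d]\setminus J$, use instead the module given by $a(k)=0$ for $k<p$ and $a(m)=\lambda_m(p)\,a(m-1)$ for all $m>p$ incomparable to $p$. By the same argument it contains the rows of all covers with lower end $\succeq p$. Its vectors are determined by the positions $r\in[d]$ with $r\succeq p$, so it is generated by the corresponding rows $a_{f_r}$.

(C4) Take the columns of a maximal chain of ideals $J'_0\subset\dots\subset J'_d$ with $J'_s=J$, and write $J'_i=J'_{i-1}+x_i$. For $i\leq s$, the last nonzero entry of row $e_{x_i}$ is in column $J'_{i-1}$. For $i>s$, the first nonzero entry of row $f_{x_i}$ is in column $J'_i$. So column $J$ is nonzero only in the additional row $F$, and deleting this row and column leaves a block diagonal matrix with two triangular blocks and nonzero diagonal.
\end{proof}

\subsection{Toric slack ideals}
The columns of $M(\lambda)$ outside the base need not lie in the span of $A(\lambda)$. We now determine when they do. In the next lemma, the $\lambda_{x,C}$ of the distinguished components may also be arbitrary.

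\begin{lemma}\label{lem:toric}
Let all $\lambda_{x,C}$ be units of $R$. Then $M(\lambda)$ is an $R$-slack matrix if and only if
\begin{equation}\label{eq:sil}
\big(\lambda_{x,C}-\lambda_x(y)\big)\big(\lambda_{y,C}-\lambda_y(x)\big)=0
\end{equation}
whenever $x,y$ are incomparable and $C$ is a component of both $G_x$ and $G_y$.
\end{lemma}
\begin{proof}
Let $J$, $J+x$ and $J+y$ be distinct ideals, so that $x$ and $y$ are incomparable. Put $\alpha=\lambda_x(y)$ and $\beta=\lambda_y(x)$, and consider the combination of columns
\[\w=\alpha\beta M_J-\beta M_{J+x}-\alpha M_{J+y}+M_{J+x+y}.\]
A cover $e$ with $x$ as an end has $\lambda_y(e)=\beta$. It lies only in the first and third of the four cuts, or only in the second and fourth, so $\w(e)=0$. The same holds if $y$ is an end of $e$. Any other cover lies in none of the four cuts or in all of them, and in the latter case
\begin{equation}\label{eq:w}
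\w(e)=M(e,J)\big(\lambda_x(e)-\alpha\big)\big(\lambda_y(e)-\beta\big).
\end{equation}
Such a cover meets a component $C$ of $G_x$ and a component $C'$ of $G_y$. If $y\in C$ or $x\in C'$, then \eqref{eq:w} vanishes. Otherwise $C$ is a connected subset of $G_y$ containing an end of $e$, so $C\subseteq C'$, and by symmetry $C=C'$.

Thus \eqref{eq:sil} implies that $\w=0$ in all cases. The span of the columns along a maximal chain of ideals is then unchanged when we swap two consecutive incomparable elements of the corresponding linear extension. These swaps connect all linear extensions. So all columns lie in the span of the base columns, and the $(d+2)$-minors vanish.

Conversely, let $M$ be an $R$-slack matrix and let $x,y,C$ be as in the statement. Let $J$ consist of the elements strictly below $x$ or $y$. By (O3) and Lemma \ref{lem:span}, $\w$ is a combination of $M_J$, $M_{J+x}$ and $M_{J+y}$. It vanishes at $f_x$, $f_y$ and $e_x$, which forces all three coefficients to be zero. By (O2), some $e\in\partial J$ meets $C$. This cover lies in all four cuts, so \eqref{eq:w} gives \eqref{eq:sil}.
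\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
The ideal $I_P$ is prime by Propositions \ref{prop:chart} and \ref{prop:orderchart}. Suppose there is no common component. Then $M(\lambda)$ is a $\CC[\lambda^{\pm1}]$-slack matrix with base columns $A(\lambda)$. By Proposition \ref{prop:chart} it satisfies the hypothesis of Lemma \ref{lem:universal}, so $I_P$ is the kernel of a monomial map.

Now let $C$ be a common component of $G_x$ and $G_y$, with $x,y$ incomparable. Let $\lambda'_{x,C}=2$ and $\lambda''_{y,C}=2$, and let all other entries of $\lambda'$ and $\lambda''$ be $1$. By Lemma \ref{lem:toric}, $M(\lambda')$ and $M(\lambda'')$ are zeros of $I_P$. Their entrywise product is not, since $x,y\notin C$ and so the left side of \eqref{eq:sil} equals $1$. The zero set of a toric ideal is closed under entrywise products, so $I_P$ is not toric.
\end{proof}

\subsection{The topology of the realization space}
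We analyze $\Omega$ by setting the parameters equal to $1$ for one element of $\Ps$ at a time. This is similar in spirit to \cite{AKN19}, where a cube is straightened one pair of opposite facets at a time.

\begin{lemma}\label{lem:toggle}
Let $\lambda$ be positive and let $V$ be the column space of a positive row scaling of $A(\lambda)$. Suppose that some $\z\in V$ is positive on the covers with lower end $x$, negative on the covers with upper end $x$, and zero elsewhere. If $J$ and $J+x$ are ideals, then $V$ contains a witness for $J$ if and only if it contains one for $J+x$.
\end{lemma}
\begin{proof}
Let $\uu\in V$ be a witness for $J$, and choose $t>0$ such that $\uu+t\z$ vanishes at $e_x$. This vector vanishes on all of $\B_{J+x}$, and hence on all facets through $J+x$ by (C3). It is positive on $\partial(J+x)$, so it is a witness. For the converse, subtract from a witness for $J+x$ the multiple of $\z$ that makes it vanish at $f_x$, and argue in the same way.
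\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $\Omega_m$ be the set of $\lambda\in\Omega$ with $\lambda_{x,C}=1$ for all $x\leq m$ and all $C$. Then $\Omega_0=\Omega\cong\Real(P)$, and $\Omega_d=\{\mathbf1\}$ since $P$ is $2$-level.

Fix $m\in[d]$ and put $l=\max\{c(m)-1,0\}$. Write a positive $\lambda$ with $\lambda_{x,C}=1$ for all $x<m$ as a pair $(\lambda',\mu)$, where $\lambda'$ lists the parameters with $x>m$ and $\mu\in\RR^l_{++}$ lists the reciprocals of the parameters $\lambda_{m,C}$. We claim that:
\begin{enumerate}
\item[(a)] if $(\lambda',\mu)\in\Omega$, then $(\lambda',\mathbf1)\in\Omega$;
\item[(b)] for fixed $\lambda'$, the set of $\mu$ with $(\lambda',\mu)\in\Omega$ is convex.
\end{enumerate}
Granting this, $\Omega_{m-1}$ is an open subset of $\Omega_m\times\RR^l$ whose fibers are convex and contain $\mathbf1$. Lemma \ref{lem:fibers} and downward induction on $m$ then give $\Omega\cong\RR^{\delta(\Ps)}$.

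To prove the claims, divide each row $e$ of $A(\lambda)$ by $\lambda_m(e)$. Call the resulting columns $\z_0,\dots,\z_d$ and their span $V$. This scaling does not affect the existence of witnesses. The columns $\z_m,\dots,\z_d$ do not depend on $\mu$; let $W$ be their span. For $k<m$, the column $\z_k$ has the entry $1/\lambda_m(e)$ at each $e\in\partial J_k$, so it is an affine function of $\mu$.

For $1\leq x<m$, the vector $\z_x-\z_{x-1}$ satisfies the hypothesis of Lemma \ref{lem:toggle}. Any ideal $J$ can be enlarged to $J\cup J_{m-1}$ by adding such elements $x$ in increasing order. Hence $(\lambda',\mu)\in\Omega$ if and only if every ideal containing $J_{m-1}$ has a witness in $V$. When $\mu=\mathbf1$, the lemma also applies to $x=m$, and it suffices to consider the ideals containing $J_m$.

A witness in $V$ for an ideal containing $J_k$ vanishes at $e_1,\dots,e_k$, so by triangularity it lies in the span of $\z_k,\dots,\z_d$. In particular, witnesses for ideals containing $J_m$ lie in $W$, and their existence does not depend on $\mu$. This proves (a).

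Finally, let $J\supseteq J_{m-1}$ with $m\notin J$. Then $e_m\in\partial J$, and all vectors of $W$ vanish at $e_m$. So a witness for $J$ in $V$ is a positive multiple of $\z_{m-1}+\w$ for some $\w\in W$. The pairs $(\mu,\w)$ for which $\z_{m-1}+\w$ is a witness form a convex set, and so does its projection to the coordinates $\mu$. Intersecting these projections over all such $J$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
If $\delta(\Ps)=0$, then the chart has no parameters. By Proposition \ref{prop:chart}, every $R$-slack matrix is a scaling of $S_P(\mathbf1)$, and Lemma \ref{lem:universal} with $B=\CC$ gives $I_P=T_P$. Graphic polytopes are projectively unique by Theorem \ref{thm:known}. If $\delta(\Ps)>0$, then $\Real(P)$ is infinite by (1), so $P$ is not projectively unique.
\end{proof}

\section{Stable Set Polytopes and Chain Polytopes}

Let $G$ be a graph on $[d]$. Its \emph{stable set polytope} $\STAB(G)$ is the convex hull of the characteristic vectors of its stable sets. The inequalities $t_x\geq0$ for nodes $x$, and $\sum_{x\in K}t_x\leq1$ for maximal cliques $K$, define facets \cite{Pa73}. We call these facets \emph{basic} and label them by $x$ and $K$. If $G$ is perfect there are no others \cite{Ch75}, and $\STAB(G)$ is $2$-level.

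\begin{theorem}\label{thm:stab}
Let $P=\STAB(G)$.
\begin{enumerate}
\item If $G$ is perfect, then $I_P$ is prime and $\Real(P)$ is homeomorphic to $\RR^{\delta(G)}$. Moreover, $P$ is graphic $\iff$ $P$ is projectively unique $\iff$ $\delta(G)=0$.
\item If $G$ is any graph with $\delta(G)=0$, then $P$ is projectively unique and $I_P$ is generated by binomials.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\emptyset,\{1\},\dots,\{d\}$ as base columns, and define the $\lambda_{x,C}$ as before. A maximal clique $K$ with $x\notin K$ meets exactly one component $C$ of $G_x$, and we put $\lambda_x(K)=\lambda_{x,C}$. Every component is met by such a clique.

Let $S$ be an $R$-slack matrix. For $y\in G_x$, the sets $\emptyset,\{x\},\{y\},\{x,y\}$ form a quadrilateral face. By Lemma \ref{lem:span}, the ratio $S(K,\{x\})/S(K,\emptyset)$ is the same for all $K\ni y$. Adjacent nodes of $G_x$ lie in a common maximal clique, so this ratio depends only on the component that $K$ meets. On the basic rows, the base columns can therefore be scaled to the matrix $A(\lambda)$ whose nonzero entries are
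\[A(x,\{x\})=1,\qquad A(K,\emptyset)=1,\qquad A(K,\{x\})=\lambda_x(K)\quad(x\notin K).\]
The rows $1,\dots,d$ together with any one clique give a triangular submatrix of the base columns with nonzero diagonal.

(1) All rows are basic, so the above establishes (C1) and (C2). Fix a maximal clique $K_y\ni y$ for each node $y$. For a stable set $J$, let $\B_J$ consist of the facets $x\notin J$ and the facets $K_y$ with $y\in J$. If $y\in J\cap K$, then the rows $K$ and $K_y$ of $A(\lambda)$ agree in the column $\emptyset$ and in the columns $\{x\}$ with $x\in J$. Their difference is thus a combination of the rows $x\notin J$, which gives (C3). For (C4), use the columns $\{x\}$ for $x\notin J$, the columns $J\setminus\{y\}$ for $y\in J$, and the column $J$. Expanding first along the rows $x$ and then along the rows $K_y$ gives a monomial up to sign. So $A(\lambda)$ is a chart, and $I_P$ is prime.

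Fix a node $m$, and fix all parameters except $\mu=(\lambda_{m,C})_C$. Only the column $\{m\}$ depends on $\mu$, and it does so affinely. Let $W$ be the span of the other columns. Row $m$ shows that a witness for $J$ in the column space lies in $W$ if $m\notin J$, and is a positive multiple of column $\{m\}$ plus a vector of $W$ if $m\in J$. As before, the values of $\mu$ that give a point of $\Omega$ form a convex set.

If this set is nonempty, it contains $\mathbf1$. Indeed, for $\mu=\mathbf1$ let $\z$ be column $\{m\}$ minus column $\emptyset$. This vector is $1$ in row $m$, is $-1$ at the cliques containing $m$, and is zero elsewhere. If $m\in J$ and $\uu\in W$ is a witness for $J\setminus\{m\}$, then $\uu+\uu(K_m)\z$ vanishes on $\B_J$ and is positive at the facets that miss the vertex $J$. By (C3) it is a witness for $J$. The remaining assertions now follow exactly as in the proofs of Theorem \ref{thm:main} (1) and (2).

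(2) Let $S_0$ be a slack matrix of $P$ whose basic rows come from the inequalities above. Since there are no parameters, we may assume that $S$ and $S_0$ agree on the basic rows of the base columns. By Lemma \ref{lem:span}, the basic entries of any column $J$ of $S$ have the form $t_x$ and $t_0-\sum_{x\in K}t_x$, for some $t_0,\dots,t_d\in R$. The zeros of this column force $t_x=0$ for $x\notin J$ and $t_x=t_0$ for $x\in J$. After scaling columns, $S$ and $S_0$ therefore agree on all basic rows.

By Lemma \ref{lem:span} again, any other row of $S$ is a combination of basic rows, so it lists the values at the vertices of an affine function with coefficients in $R$. This function vanishes on the vertices of a facet, so the row is a multiple of the corresponding row of $S_0$. Thus every $R$-slack matrix is a scaling of $S_0$, and $\Real(P)$ is a point. By Lemma \ref{lem:universal}, $I_P$ is obtained from $T_P$ by rescaling the variables.
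\end{proof}

The chain polytope of a poset \cite{S86} is the stable set polytope of its comparability graph, which is perfect. It need not be combinatorially equivalent to the order polytope, but we obtain the following.

\begin{corollary}
The order polytope and the chain polytope of a finite poset have homeomorphic realization spaces modulo projective transformations. One is graphic if and only if the other is.
\end{corollary}

\begin{example}\label{ex:pentagon}
Let $G$ be the $5$-cycle with its nodes numbered in order. Each $G_x$ is an edge, so the $5$-polytope $P=\STAB(G)$ is projectively unique and $I_P$ is binomial. The facets $t_1+\dots+t_5\leq2$ and $t_1+t_2\leq1$ and the vertices $\emptyset$ and $\{3\}$ give the submatrix $\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$ of $S_0$. Hence $I_P$ contains a binomial of the form $x_{11}x_{22}-2x_{12}x_{21}$, which does not vanish at $\mathbf1$. So $P$ is not morally $2$-level, and $I_P$ is not generated by pure difference binomials.
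\end{example}

\section{Antichains and Graphicality of Order Polytopes}

We now compare Theorem \ref{thm:main} with the conjectures of \cite{BGT20}. Three pairwise nonadjacent nodes of a graph form an \emph{asteroidal triple} \cite{LB62} if every two of them are joined by a path that avoids the neighbors of the third.

\begin{corollary}\label{cor:AT}
The polytope $\Ord(\Ps)$ is graphic, or equivalently projectively unique, if and only if every $3$-antichain of $\Ps$ is an asteroidal triple of the comparability graph. In particular, every finite poset with no $3$-antichain has a graphic order polytope.
\end{corollary}
\begin{proof}
If $y$ and $z$ lie in different components of $G_x$, then $\{x,y,z\}$ is an antichain that is not asteroidal. Every such antichain arises in this way.
\end{proof}

This proves \cite[Conjecture 5.6]{BGT20}. The next example disproves \cite[Conjecture 5.8]{BGT20}.

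\begin{example}
For $n\geq3$, let $\Ps$ have elements $a_1,\dots,a_n,b_1,\dots,b_n$, with $a_i\prec b_j$ exactly when $i\neq j$. The graph $G_{a_i}$ is a star with center $b_i$, and $G_{b_i}$ is a star with center $a_i$. So $\Ord(\Ps)$ is graphic, although $\Ps$ has an antichain of size $n$. For $n=3$ we obtain a projectively unique $6$-polytope with $18$ vertices and $12$ facets.

No counterexample has fewer than six elements. Suppose that a graph with at most five nodes has an asteroidal triple. If one of the three paths had two interior nodes, then the third node of the triple would be isolated, which is impossible. So each path has one interior node. These three interior nodes are distinct, a contradiction.
\end{example}

Such examples are in fact typical. We use the following consequence of the theorem of Kleitman and Rothschild \cite{KR75}. For all but a fraction $o(1)$ of the posets on $[d]$, the ground set can be partitioned into layers $L_1,L_2,L_3$ of size at least $d/5$, such that each cover relation goes from $L_1$ up to $L_2$ or from $L_2$ up to $L_3$.

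\begin{corollary}
The proportion of posets on $[d]$ whose order polytope is graphic tends to $1$ as $d\to\infty$.
\end{corollary}
\begin{proof}
Fix such a partition and choose the two bipartite graphs of cover relations uniformly at random. By a union bound, the following holds with probability $1-o(1)$, uniformly in the partition. Every pattern of adjacencies to three elements of $L_1\cup L_3$ is realized by an element of $L_2$, and every pattern of adjacencies to three elements of $L_2$ is realized both in $L_1$ and in $L_3$.

In that case all of $L_1$ lies below all of $L_3$, and the poset determines the partition. For any $x$, every two other elements of the layer of $x$ have a common neighbor in $G_x$, and every remaining node of $G_x$ has a neighbor in that layer. So $\delta(\Ps)=0$. The successful choices give distinct posets, and the unsuccessful ones are a fraction $o(1)$ of all choices. The result follows.
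\end{proof}

Projective uniqueness and graphicality thus coincide for two large families of $2$-level polytopes. Example \ref{ex:pentagon} shows that they differ for $0/1$-polytopes already in dimension five. We have not been able to decide the following.

\begin{question}
Is every projectively unique, morally $2$-level polytope graphic?
\end{question}

\begin{thebibliography}{GMTW20}
\bibitem[AKN19]{AKN19} K. Adiprasito, D. Kalmanovich and E. Nevo, \emph{On the realization space of the cube}, arXiv:1912.09554.
\bibitem[AP16]{AP16} K. Adiprasito and A. Padrol, \emph{A universality theorem for projectively unique polytopes and a conjecture of Shephard}, Israel J. Math. 211 (2016).
\bibitem[AZ15]{AZ15} K. Adiprasito and G. M. Ziegler, \emph{Many projectively unique polytopes}, Invent. Math. 199 (2015).
\bibitem[BGT20]{BGT20} T. Bogart, J. Gouveia and J. C. Torres, \emph{An algebraic approach to projective uniqueness with an application to order polytopes}, arXiv:2005.00640.
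\bibitem[Ch75]{Ch75} V. Chv\'atal, \emph{On certain polytopes associated with graphs}, J. Combin. Theory Ser. B 18 (1975).
\bibitem[GMTW19]{GMTW19} J. Gouveia, A. Macchia, R. R. Thomas and A. Wiebe, \emph{The slack realization space of a polytope}, SIAM J. Discrete Math. 33 (2019).
\bibitem[GMTW20]{GMTW20} J. Gouveia, A. Macchia, R. R. Thomas and A. Wiebe, \emph{Projectively unique polytopes and toric slack ideals}, J. Pure Appl. Algebra 224 (2020).
\bibitem[GPRT17]{GPRT17} J. Gouveia, K. Pashkovich, R. Z. Robinson and R. R. Thomas, \emph{Four-dimensional polytopes of minimum positive semidefinite rank}, J. Combin. Theory Ser. A 145 (2017).
\bibitem[GPR12]{GPR12} M. Gutierrez, A. Piggott and K. Ruane, \emph{On the automorphisms of a graph product of abelian groups}, Groups Geom. Dyn. 6 (2012).
\bibitem[HPS26]{HPS26} A. Higashitani, A. Padrol and R. Sanyal, \emph{Indecomposability of $0/1$-polytopes}, arXiv:2605.22594.
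\bibitem[KR75]{KR75} D. J. Kleitman and B. L. Rothschild, \emph{Asymptotic enumeration of partial orders on a finite set}, Trans. Amer. Math. Soc. 205 (1975).
\bibitem[LB62]{LB62} C. G. Lekkerkerker and J. Ch. Boland, \emph{Representation of a finite graph by a set of intervals on the real line}, Fund. Math. 51 (1962).
\bibitem[Mc76]{Mc76} P. McMullen, \emph{Constructions for projectively unique polytopes}, Discrete Math. 14 (1976).
\bibitem[Pa73]{Pa73} M. W. Padberg, \emph{On the facial structure of set packing polyhedra}, Math. Programming 5 (1973).
\bibitem[S86]{S86} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986).
\end{thebibliography}

\end{document}
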